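\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\bM}{\mathbf M}
\newcommand{\fs}{e^{it(-\Delta)^{\alpha/2}}}

\begin{document}

\title[Schr\"odinger means along sparse times]{Sharp convergence of Schr\"odinger means along sparse times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a maximal estimate for fractional Schr\"odinger means on the line, relative to a fractal measure and an arbitrary set of times. It determines the dimension of the divergence set along sequences in $\ell^{r,\infty}$ for every order $\alpha\ne1$ when $r\ge 1/2$. For the Schr\"odinger equation and sparser sequences we find a phase transition at dimension $1-r$, below which the Talbot effect replaces the single wave packet as the obstruction. We also obtain the sharp regularity for convergence along sequences of Minkowski dimension $m$, for $m\le 2/9$ on the line and for $m\le d/(2d+4)$ in $\R^d$. The upper bounds combine refined decoupling with the Furstenberg set theorem.
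\end{abstract}
\maketitle

\section{Introduction}

For $\alpha>0$, $\alpha\neq1$, the fractional Schr\"odinger means of a function $f$ on $\R^d$ are
\[
\fs f(x)=(2\pi)^{-d}\int e^{i(x\cdot\xi+t|\xi|^\alpha)}\widehat f(\xi)\,d\xi .
\]
Carleson \cite{Carl} asked for which $s$ they tend to $f$ almost everywhere as $t\to0$ whenever $f\in H^s$. On the line the critical exponent is $\min\{\alpha,1\}/4$ (\cite{Carl,DK,S,W}). For $\alpha=2$ and $d\ge2$ it is $d/(2d+2)$ (\cite{B,DGL,DZ}; see \cite{OAI} for the endpoint).

\subsection*{Convergence along sequences}
Less regularity may suffice for
\begin{equation}\label{conv}
\lim_{n\to\infty}e^{it_n(-\Delta)^{\alpha/2}}f(x)=f(x),
\end{equation}
where $\{t_n\}$ is a given positive sequence tending to zero. Recall that $\{t_n\}\in\ell^{r,\infty}$ if $\#\{n:t_n\ge\delta\}\lesssim\delta^{-r}$. For this class, the critical exponent for almost everywhere convergence on the line was found by Dimou and Seeger \cite{DS}. Cho, Ko, Koh and Lee \cite{CKKL} showed how to transfer any maximal estimate for continuous time to such sequences. For $\alpha=2$ and Lebesgue measure the outcome is sharp in all dimensions (\cite{LWY,CE}). We show that it is no longer sharp for fractal measures, and find what replaces it.

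\subsection*{Dimension of divergence sets}
As in \cite{CKKL}, let $\mathfrak D^{\alpha,d}(s,r)$ be the supremum, over $f\in H^s$ and $\{t_n\}\in\ell^{r,\infty}$, of the Hausdorff dimension of the set where \eqref{conv} fails. Pointwise values are limits of smooth dyadic frequency truncations, and \eqref{conv} is said to fail where one of these limits does not exist. For $1/2<\gamma<1$, the result of \cite{CKKL} is that $\mathfrak D^{\alpha,1}(s,r)\le\gamma$ if
\begin{equation}\label{old}
s>\frac{1-\gamma}2+\frac{2\gamma-1}4\min\Big\{\frac{2r\alpha}{2r+2\gamma-1},\,1\Big\}.
\end{equation}
For $\alpha=2$, Cho and Eceizabarrena \cite{CE} used a single wave packet to show that the corresponding maximal estimate fails below
\[
s_{\mathrm I}:=\frac{1-\gamma}2+\frac{2\gamma-1}4\min\Big\{\frac{2r\alpha}{2r+\gamma},\,1\Big\}.
\]
They left open the gap between the two exponents, as well as lower bounds for the divergence sets themselves.

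\begin{thm}\label{thmA}
Let $\alpha\ne1$, $r>0$ and $1/2<\gamma<1$. If $s<s_{\mathrm I}$, then $\mathfrak D^{\alpha,1}(s,r)\ge\gamma$. If $s>s_{\mathrm I}$ and $\gamma\ge1-r$, then $\mathfrak D^{\alpha,1}(s,r)\le\gamma$.
\end{thm}

As a function of $\gamma$, the exponent $s_{\mathrm I}$ equals $1/4$ at $\gamma=1/2$ and decreases strictly wherever it is below $1/4$. Hence, for $r\ge1/2$, Theorem \ref{thmA} gives the exact value of $\mathfrak D^{\alpha,1}(s,r)$ for every $s<1/4$. The restriction $\gamma\ge1-r$ is not an artifact of the proof. Let us set
\[
s_{\mathrm{II}}:=\frac{1-\gamma}2+(2\gamma-1)\min\Big\{\frac r{3r+2\gamma-1},\ \frac{1+r-\gamma}{2(2-\gamma)},\ \frac14\Big\}.
\]

\begin{thm}\label{thmB}
Let $r>0$ and $1/2<\gamma<1-r$. If $s>s_{\mathrm{II}}$, then $\mathfrak D^{2,1}(s,r)\le\gamma$. If $s<s_{\mathrm{II}}$, then $\mathfrak D^{2,1}(s,r)\ge\gamma$, provided that
\begin{equation}\label{range}
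r\le \frac{2\gamma(2\gamma-1)}{7\gamma-2}\qquad\text{or}\qquad r\ge\frac\gamma2 .
\end{equation}
\end{thm}

For small $r$ the exponent $s_{\mathrm{II}}$ lies strictly between $s_{\mathrm I}$ and \eqref{old}, so neither of the earlier bounds is correct there. For $\alpha=2$, the two theorems give the sharp exponent for all $\gamma$ if $r\ge1/3$, and for all $r$ if $\gamma\ge(11+\sqrt{33})/22=0.761\dots$.

\subsection*{Sequences of given dimension}
One may also measure a sequence by its upper Minkowski dimension. Let $\mathfrak s_d(m)$ be the infimum of those $s$ for which \eqref{conv} with $\alpha=2$ holds almost everywhere, for all $f\in H^s(\R^d)$ and all sequences of dimension at most $m$. Sj\"olin and Str\"omberg \cite{SS,SS2} proved $\mathfrak s_d(m)\le m$. On the line, the model sequence $n^{-1/r}$, which has dimension $m=r/(1+r)$, only requires $s\ge\min\{m/(1+m),1/4\}$ (\cite{DS}). Cantor-like sequences behave differently.

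\begin{thm}\label{thmC}
$(a)$ For $d\ge1$ and $0<m\le d/(2d+4)$ we have $\mathfrak s_d(m)=m$.

$(b)$ For $1/6\le m\le1/3$ we have $\mathfrak s_1(m)\le 3m/(6m+2)$, with equality if $m\le2/9$.
\end{thm}

In particular, the bound of \cite{SS} is optimal on the line exactly when $m\le1/6$.

\begin{rk}
Our results do not settle these problems completely. We do not know the sharp exponent when \eqref{range} fails, when $\alpha\neq2$ and $\gamma<1-r$, or when $2/9<m<1/3$. In higher dimensions we only prove Theorem \ref{thmC}$(a)$.
\end{rk}

\subsection*{Maximal estimates}
The new upper bounds come from one inequality. We write $\cN(E,\delta)$ for the least number of intervals of length $\delta$ covering $E$, and put
\[
\beta=\frac{2\gamma-1}3 .
\]

\begin{thm}\label{main}
Let $\alpha\ne1$, $1/2<\gamma\le1$, $1\le K\le L^{1/2}$ and $E\subset[0,L)$. Let $\mu$ be a measure on $\R$ with $\mu(I)\le|I|^\gamma$ for all intervals $I$ of length at least $1$. If $\widehat f$ is supported in $\{1/2\le|\xi|\le2\}$, then for every $\epsilon>0$
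\begin{equation}\label{mainest}
\int\sup_{t\in E}|\fs f|^2\,d\mu\le C_\epsilon L^\epsilon\big((KL)^\beta+K^{\gamma-1}\cN(E,K)\big)\|f\|_2^2 .
\end{equation}
\end{thm}

\subsection*{Multiscale argument}
We expand $f$ into wave packets at many scales and keep only the packets responsible for large values. These form a layered graph. Three inequalities relate consecutive layers: the triangle inequality, orthogonality, and refined decoupling \cite{BD,GIOW}. We stop at a scale where the times along a typical packet form a $\beta$-dimensional set. There the Furstenberg set theorem of Orponen--Shmerkin \cite{OS} and Ren--Wang \cite{RW} shows that many packets must be present.

The pairing of refined decoupling with incidence geometry comes from \cite{GIOW}, and its pairing with Furstenberg estimates from Wang and Wu \cite{WW}. The closest earlier work is that of Wu \cite{Wu}; see also \cite{CGLW,ZZ}. He bounded the broad part on one-dimensional sets by $L^{4/9}$ and showed that one cannot go below $L^{1/3}$, which corresponds to the first term of \eqref{mainest} for $\gamma=1$. The splitting of a branching function according to slopes follows \cite{KS,OS}. Our counterexamples are self-similar and rescaled versions of the Talbot example in \cite{BBCRV}, moving in a generic direction as in \cite{LR}.

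\subsubsection*{Organization of the paper}
Section \ref{sec2} constructs the layered graph, and Section \ref{sec3} contains the incidence estimate. Theorem \ref{main} and the upper bounds are proved in Section \ref{sec4}, the lower bounds in Section \ref{sec5}.

\subsubsection*{Notations}
The constants in $\lesssim$ and $\sim$ may depend on the fixed exponents, but not on the scales. We write $\#$ for cardinality. For discrete random variables, $\mathrm H$ is the Shannon entropy and $\mathrm I$ the mutual information.

\section{Wave packets at many scales}\label{sec2}

Let $\phi$ be a smooth function on $\R$ which equals $\xi^\alpha$ on $[1/8,8]$, satisfies $|\phi''|\sim1$, and has bounded derivatives of higher order. Put $U_t=e^{it\phi(D)}$. We fix $f$ with $\|f\|_2=1$ and $\widehat f$ supported in $[1/4,4]$.

Given $\epsilon>0$, we choose a large integer $J$, and then $\epsilon_1>0$ very small in terms of $J$. Enlarging $L$ by a bounded factor, we may assume that $L=\kappa^{2J}$ with a large integer $\kappa$. Put $\rho_j=\kappa^j$ and $\Theta=L^{\epsilon_1}$. We write $X\lessapprox Y$ if $X\le\Theta^{C}Y$ with $C$ depending only on $J$, and $X\approx Y$ if this holds in both directions. A quantity is \emph{negligible} if it is $O(L^{-N})$ for all $N$.

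\subsection{Cells}
Choose $g$ with $\widehat g\in C_c^\infty(-1,1)$ real and $\sum_{n\in\Z}\widehat g(\xi-n)^2=1$. A \emph{cell} of level $j$, $0\le j\le J$, is a point
\[
c=(x_c,t_c,\xi_c)\in\rho_j\Z\times\rho_j^2\Z\times\rho_j^{-1}\Z,\qquad 0\le t_c<L,\quad |\xi_c|\lesssim1 .
\]
We set $z_c=(x_c,t_c)$ and
\[
g_c=U_{-t_c}\big[\rho_j^{-1/2}e^{i\xi_c(\cdot-x_c)}g((\cdot-x_c)/\rho_j)\big],\qquad f_c=\langle f,g_c\rangle .
\]
For fixed $j$ and $t_c$ the functions $g_c$ belong to a Parseval frame. Thus $f=\sum f_cg_c$, $\sum|f_c|^2=1$, and $\|\sum b_cg_c\|_2^2\le\sum|b_c|^2$ for any coefficients. The \emph{axis} of $c$ is the zero set of $d_c(x,t)=|x-x_c+\phi'(\xi_c)(t-t_c)|$. Integration by parts gives
\begin{equation}\label{decay}
|U_tg_c(x)|\lesssim_N\rho_j^{-1/2}(1+d_c(x,t)/\rho_j)^{-N},\qquad|t-t_c|\le2\rho_j^2 .
\end{equation}

For each $\xi\in\rho_j^{-1}\Z$, tile the plane by the parallelograms
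\[
\{p\rho_{j+1}\le x+\phi'(\xi)t<(p+1)\rho_{j+1},\quad q\kappa\rho_j^2\le t<(q+1)\kappa\rho_j^2\},\qquad p,q\in\Z .
\]
The \emph{block} of a cell $c$ of level $j$ is the parallelogram with $\xi=\xi_c$ which contains $z_c$. A \emph{row} is the set of cells with the same $\xi_c$, the same block and the same $t_c$. A cell $c'$ of level $j+1$ is a \emph{parent} of $c$, and $c$ is a \emph{child} of $c'$, if
\[
|\xi_c-\xi_{c'}|\le2/\rho_j,\qquad t_{c'}\le t_c<t_{c'}+\rho_{j+1}^2,
\]
and $d_{c'}\le\Theta\rho_{j+1}$ at some point of the block of $c$. A cell has $O(\kappa\Theta)$ parents. At each time, the children of $c'$ make up $O(\Theta)$ whole rows. By \eqref{decay} we have $|\langle g_{c'},g_c\rangle|\lesssim\kappa^{-1/2}$ for parents $c'$. The remaining cells $c'$ with $t_{c'}\le t_c<t_{c'}+\rho_{j+1}^2$ contribute negligibly to $f_c=\sum f_{c'}\langle g_{c'},g_c\rangle$.

\subsection{Passing to the next scale}
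We use refined decoupling \cite[Theorem 4.2]{GIOW} in the following form, where the tubes are enlarged before they are counted. Consider a phase with the same bounds as $\phi$, and a family $\mathbb T$ of distinct wave packets $\psi_T$ of width $\kappa$, length $\kappa^2$ and bounded frequency, whose initial data have $L^2$ norm $O(1)$. Let $Y\subset\{|t|\le2\kappa^2\}$ be a union of $\kappa$-squares, each within distance $\Theta^{1/2}\kappa$ of at most $M$ axes. Then
\begin{equation}\label{dec}
\int_Y\Big|\sum_{T\in\mathbb T}b_T\psi_T\Big|^6\lessapprox M^2\,\#\mathbb T\,\max|b_T|^6 .
\end{equation}

\begin{lem}\label{step}
Let $V$ be a nonempty set of $L^{O(1)}$ cells of level $j<J$ on which $|f_c|\sim a\ge L^{-O(1)}$. Then there are a subset $V'\subset V$, a set $V^+$ of cells of level $j+1$ on which $|f_{c'}|\sim a^+\gtrsim a/L$, and numbers $M,n,\ell$ with the following properties.

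$(i)$ Each $c\in V'$ has at most $M$ parents in $V^+$, each $c'\in V^+$ has $\sim n$ children in $V'$, and $n\,\#V^+\approx M\,\#V$.

$(ii)$ For each $c'\in V^+$, the number of its children in $V'$ with a given $t_c$ is $\lessapprox n/\ell$. In particular, $\ell\lessapprox\kappa^2$.

$(iii)$ We have
\begin{align}
a&\lessapprox M\kappa^{-1/2}a^+,\label{Linf}\\
a^2\,\#V&\lessapprox\ell\,(a^+)^2\,\#V^+,\label{L2}\\
a^6\,\#V&\lessapprox M^2(a^+)^6\,\#V^+.\label{L6}
\end{align}
\end{lem}

\begin{proof}
For a set $U$ of cells of level $j+1$, let $S_U(c)$ be the sum of $f_{c'}\langle g_{c'},g_c\rangle$ over the parents $c'\in U$ of $c$. Parents with $|f_{c'}|\le a/L$ contribute much less than $a$. By dyadic pigeonholing we find a subset $V^0\subset V$ with $\#V^0\gtrapprox\#V$, a set $U^0$ on which $|f_{c'}|\sim a^+$, and a number $M^0$, such that every $c\in V^0$ satisfies $|S_{U^0}(c)|\gtrapprox a$ and has between $M^0/2$ and $M^0$ parents in $U^0$.

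Given $V^k,U^k,M^k$, we refine them as follows. First choose $V'\subset V^k$, losing a logarithmic factor in size, so that every row meeting $V'$ contains $\sim p$ of its elements. Next sort the cells of $U^k$ into dyadic classes by their number of children in $V'$. For each $c\in V'$, one class $U$ satisfies $|S_U(c)|\gtrsim|S_{U^k}(c)|/\log L$. Pigeonhole $c$ according to this class and to its number of parents in it. This gives a class $U^{k+1}$, whose members have $\sim n$ children in $V'$, a subset $V^{k+1}\subset V'$, and a number $M^{k+1}\le M^k$.

Since $1\le M^k\le\kappa^2$, we have $M^{k+1}\ge M^k/\Theta$ for some $k\lesssim1/\epsilon_1$. Stop there, and put $V^+=U^{k+1}$, $M=M^k$, $\ell=n/p$ and $V''=V^{k+1}$. All logarithmic losses together are at most $\Theta$ for large $L$. Thus $\#V''\gtrapprox\#V$, and $|S_{V^+}(c)|\gtrapprox a$ on $V''$.

The number of parent--child pairs in $V^+\times V'$ is $\sim n\,\#V^+$. It is at most $M\,\#V'$ and at least $M^{k+1}\#V''/2$, which gives $(i)$. The children of $c'$ at a given time fill $O(\Theta)$ rows, which gives $(ii)$. Since they fill whole rows, the children of $c'$ in $V'$ occur at only $O(\ell)$ different times.

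The triangle inequality gives \eqref{Linf}. For \eqref{L2}, fix $t$ and let $V^+(t)$ be the set of $c'\in V^+$ which have a child in $V'$ at time $t$. For $c\in V''$ with $t_c=t$, the number $S_{V^+}(c)$ is, up to a negligible error, the frame coefficient at $c$ of $\sum_{c'\in V^+(t)}f_{c'}g_{c'}$. Hence the sum of $|S_{V^+}(c)|^2$ over these $c$ is $\lesssim(a^+)^2\#V^+(t)$, plus a negligible error. Summing in $t$ gives \eqref{L2}.

For \eqref{L6}, fix $\xi_0\in\rho_j^{-1}\Z$ and $t_0\in\rho_{j+1}^2\Z$. Let $F=\sum f_{c'}g_{c'}$, summed over the $c'\in V^+$ with $t_{c'}=t_0$ and $|\xi_{c'}-\xi_0|\le2/\rho_j$. For $c\in V''$ with $\xi_c=\xi_0$ and $t_0\le t_c<t_0+\rho_{j+1}^2$, the number $|S_{V^+}(c)|$ agrees, up to a negligible error, with the modulus of $\rho_j^{1/2}U_t\,\widehat g(\rho_j(D-\xi_0))F$ at $z_c$. Use the coordinates $((x+\phi'(\xi_0)t)/\rho_j,(t-t_0)/\rho_j^2)$ and remove the carrier wave. This function then becomes a sum $G$ as in \eqref{dec}, with coefficients $f_{c'}$. The blocks become $\kappa$-squares, and the points $z_c$ become $1$-separated. As $G$ has bounded spectrum, $\sum_c|G(z_c)|^6\lesssim\int_Y|G|^6$ up to a negligible error, where $Y$ consists of the blocks of these cells and their neighbors. An axis passing within $\Theta^{1/2}\kappa$ of a square of $Y$ belongs to a parent of the corresponding $c$, so there are at most $M$ such axes. Apply \eqref{dec} and sum in $\xi_0$ and $t_0$. Each $c'$ occurs $O(1)$ times, and \eqref{L6} follows.
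\end{proof}

\subsection{Random chains}\label{chains}
Starting from a set $V_0$ of level $0$, we apply Lemma \ref{step} repeatedly. This produces sets $V_j'\subset V_j$ with $V_{j+1}=V_j^+$, and numbers $a_j,M_j,n_j,\ell_j$. Put $N_j=\#V_j$.

A \emph{chain} is a sequence $(c_i,\dots,c_k)$ in which $c_k\in V_k$ and each $c_j\in V_j'$ is a child of $c_{j+1}$. For $j\le h$, induction on $h$ gives
\begin{equation}\label{geom}
|\xi_{c_j}-\xi_{c_h}|\lesssim\rho_j^{-1},\qquad t_{c_h}\le t_{c_j}<t_{c_h}+\rho_h^2,\qquad d_{c_h}(z_{c_j})\lesssim\Theta\rho_h .
\end{equation}
Consequently, if $c_i$ is known and $\xi_{c_k}$ is known up to $O(1/\rho_h)$, then there are $\lessapprox1$ possibilities for $(c_i,\dots,c_h)$.

To form a \emph{random chain}, choose $c_k$ uniformly in $V_k$, and then successively choose $c_j$ uniformly among the children of $c_{j+1}$ in $V_j'$. By $(i)$, each chain has probability $\approx(N_iM_i\cdots M_{k-1})^{-1}$, and $(c_i,\dots,c_h)$ has at most $M_h\cdots M_{k-1}$ extensions. Hence
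\begin{equation}\label{prob}
\PP(c_i,\dots,c_h)\lessapprox(N_i\bM_h)^{-1},\qquad \bM_h:=M_i\cdots M_{h-1},
\end{equation}
with $\bM_i=1$. The time $t_{c_j}$ determines the times at all higher levels. So $(ii)$ gives, for every $t$,
\begin{equation}\label{time}
\PP(t_{c_j}=t\mid c_k)\lessapprox(\ell_j\cdots\ell_{k-1})^{-1}.
\end{equation}

\section{An incidence estimate}\label{sec3}

We identify the line $x=a+bt$ with the point $(a,b)$. All points and lines in this section lie in fixed bounded sets. A set of $\Delta$-squares is a \emph{$(\Delta,\sigma,C)$-set} if every ball of radius $\rho\ge\Delta$ contains at most a fraction $C\rho^\sigma$ of them. We need the following case of the Furstenberg set theorem, stated in dual form as in the introduction of \cite{WW}.

\begin{thm}[{\cite[Theorem 4.1]{RW}}]\label{RW}
Let $0<\beta\le1$, $\beta\le\sigma\le2-\beta$ and $\epsilon>0$. There is $\eta>0$ such that the following holds for small $\Delta$. Let $\mathcal L$ be a $(\Delta,\sigma,\Delta^{-\eta})$-set of lines. For each $l\in\mathcal L$, let $Y(l)$ be a $(\Delta,\beta,\Delta^{-\eta})$-set of at least $n$ grid squares within distance $O(\Delta)$ of $l$. Then
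\[
\#\bigcup_{l\in\mathcal L}Y(l)\ge n\,\Delta^{-(\sigma+\beta)/2+\epsilon}.
\]
\end{thm}

\begin{lem}\label{ent}
For $\beta,\sigma,\epsilon$ as above, there is $\eta>0$ such that the following holds for small $\Delta$. Let $l$ be a random line whose law is comparable to the uniform law on a $(\Delta,\sigma,\Delta^{-\eta})$-set. Let $q$ be a random $\Delta$-square within distance $O(\Delta)$ of $l$. Suppose that $\PP(q\subset B\mid l)\le\Delta^{-\eta}\rho^\beta$ for all balls $B$ of radius $\rho\ge\Delta$. Then
\[
\mathrm I(l;q)\ge\Big(\frac{\sigma+\beta}2-\epsilon\Big)\log\frac1\Delta .
\]
\end{lem}

\begin{proof}
Put $F=(\sigma+\beta)/2\le1$, and let $\mathcal B$ be the event that $\PP(q\mid l)\le\Delta^{-F+\epsilon/3}\PP(q)$. Suppose that $\PP(\mathcal B)\ge\epsilon/3$. The event $\PP(q\mid l)<\Delta^2$ has probability $O(\Delta)$. So, for some $n$, the part of $\mathcal B$ on which $\PP(q\mid l)\sim1/n$ has probability $\gtrsim1/|\log\Delta|$. For a fraction $\gtrsim1/|\log\Delta|$ of the lines, this part has conditional probability $\gtrsim1/|\log\Delta|$. These lines form a $(\Delta,\sigma,\Delta^{-2\eta})$-set. For each of them, the squares occurring in this part form a $(\Delta,\beta,\Delta^{-2\eta})$-set with $\gtrsim n/|\log\Delta|$ elements. All these squares satisfy $\PP(q)\gtrsim\Delta^{F-\epsilon/3}/n$, so there are only $O(n\Delta^{-F+\epsilon/3})$ of them in total. This contradicts Theorem \ref{RW} if $\eta$ is small.

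Thus $\PP(\mathcal B)<\epsilon/3$. Now $\mathrm I(l;q)$ is the expectation of $\log(\PP(q\mid l)/\PP(q))$, and the negative part of this quantity has expectation $O(1)$. The lemma follows.
\end{proof}

We return to the setting of Section \ref{chains}. Fix a level $i$ and put $\delta_j=\rho_i/\rho_j$.

\begin{prop}\label{inc}
Let $k>i$. Suppose that $M_i>L^{1/J^2}$, $\delta_k\le L^{-\epsilon}$, and
\begin{equation}\label{frost}
\ell_j\cdots\ell_{k-1}\gtrapprox(\delta_j/\delta_k)^{2\beta},\qquad i\le j<k .
\end{equation}
Then there are $h\in[i,k]$ and a set $W\subset V_i$, whose points $z_c$ lie in a square of side $\lessapprox\rho_k^2$, such that
\begin{equation}\label{incest}
\frac{N_k}{N_i}\,\#W\ge L^{-C\epsilon}\,\bM_h\bM_k\,\delta_h^{1-\beta}\delta_k^{-1}.
\end{equation}
Here $C$ does not depend on $\epsilon$ or $J$.
\end{prop}

\begin{proof}
\emph{Step 1: normalization.} Partition $V_k$ into families $\mathbb T$ in which $t_c$ is fixed, $\xi_c$ lies in a grid interval of length $1/\rho_i$, and $x_c$ lies in a grid interval of length $\rho_k^2/\rho_i$. Let $W(\mathbb T)$ be the set of cells $c_i$ joined to $\mathbb T$ by a chain. By \eqref{geom}, each cell belongs to $\lessapprox1$ of the sets $W(\mathbb T)$. So we can fix a family for which $W=W(\mathbb T)$ satisfies $\#\mathbb T/N_k\gtrapprox\#W/N_i$. The points $z_c$, $c\in W$, lie in a square of the required size. The reverse inequality follows from \eqref{prob}, since $\#\mathbb T/N_k\le\PP(c_i\in W)$.

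Take a member $(x_0,t_0,\xi_0)$ of $\mathbb T$ and apply the map
\[
(x,t)\mapsto\rho_k^{-2}\big(\rho_i(x-x_0+\phi'(\xi_0)(t-t_0)),\ t-t_0\big).
\]
The axes of the cells in $\mathbb T$ become lines with bounded parameters $(a,b)$, where $b=\rho_i(\phi'(\xi_0)-\phi'(\xi_c))$. Put $Z=k-i\ge2\epsilon J$. By pigeonholing, at a cost of $(\log L)^{O(J)}$, we may refine $\mathbb T$ so that its lines lie in one unit square and are uniformly distributed in the following sense. For each $z=0,\dots,Z$, all grid squares of side $\kappa^{-z}$ which contain a line contain comparable numbers of lines. We keep the set $W$, so that
\begin{equation}\label{TW}
\#\mathbb T/N_k\approx\#W/N_i .
\end{equation}

From now on we condition the random chain on $c_k\in\mathbb T$. By \eqref{prob} and \eqref{TW},
\begin{equation}\label{prob2}
\PP(c_i,\dots,c_h)\lessapprox(\#W\,\bM_h)^{-1}.
\end{equation}
Let $l$ be the line of $c_k$, and let $l_z$ be the grid square of side $\kappa^{-z}$ containing it. Let $P=(X,T)$ be the image of $z_{c_i}$. By \eqref{geom}, $P$ lies within $O(\Theta\delta_k)$ of $l$. By \eqref{time} and \eqref{frost},
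\begin{equation}\label{time2}
\PP(T\in I\mid l)\le\kappa^3|I|^\beta\qquad\text{for all intervals $I$ with }|I|\ge\delta_k .
\end{equation}
We take logarithms to the base $\kappa$ and set
\[
\tau(z)=\mathrm H(l_z),\qquad\Pi(z)=\mathrm I(l_z;c_i).
\]
Both functions are nondecreasing and vanish at $0$. By uniformity, the number of values of $l_z$ is $\sim\kappa^{\tau(z)}$. Below, $O(1)$ denotes an absolute constant.

\emph{Step 2: two lower bounds.} We claim that
\begin{align}
\tau(z)-\Pi(z)&\ge\log\bM_{i+z}-O(1),\label{e1}\\
\tau(z)&\ge\beta z-O(1).\label{e2}
\end{align}
The left side of \eqref{e1} is $\mathrm H(l_z\mid c_i)$. Let $h=i+z$. The square $l_z$ determines $\xi_{c_k}$ up to $O(1/\rho_h)$. So the pair $(c_i,l_z)$ leaves $\lessapprox1$ possibilities for $(c_i,\dots,c_h)$. Hence
\[
\mathrm H(l_z\mid c_i)\ge\mathrm H(c_i,\dots,c_h)-\mathrm H(c_i)-O(1).
\]
Now \eqref{e1} follows from \eqref{prob2} and $\mathrm H(c_i)\le\log\#W$.

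For \eqref{e2} we may assume $z\ge2$. Take two chains which share $c_i$ and are conditionally independent given $c_i$, with lines $l=(a,b)$ and $l'=(a',b')$. If $|b-b'|\le1/\kappa$, then the first chain leaves $\lessapprox1$ possibilities for $c_{i+1}'$. By \eqref{prob2} with $h=i+1$, this event has probability $\lessapprox1/M_i$. This is less than $1/2$ when $\epsilon_1$ is small. If $|b-b'|>1/\kappa$, then, since $P$ is close to both lines, $T$ lies in an interval of length $O(\Theta\kappa^{1-z})$ determined by $l$ and $l_z'$. Summing \eqref{time2} over the possible values of $l'_z$ gives $1/2\le\kappa^{\tau(z)-\beta z+O(1)}$, which is \eqref{e2}.

\emph{Step 3: one range of scales.} Fix numbers $\beta=\sigma_0<\dots<\sigma_n=2-\beta$ with gaps at most $\epsilon$ and $n\lesssim1/\epsilon$. Let $0\le z<z'\le Z-1$ with $z'-z\ge\epsilon^2Z$. Suppose that, for some $\sigma=\sigma_m$,
\begin{equation}\label{hyp}
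\tau(y)-\tau(z)\ge\sigma(y-z)-O(1),\qquad z\le y\le z' .
\end{equation}
We claim that
\begin{equation}\label{block}
\Pi(z')-\Pi(z)\ge\Big(\frac{\sigma+\beta}2-\epsilon\Big)(z'-z).
\end{equation}
Condition on $l_z$, let $(a_0,b_0)$ be its center, and apply the map $(x,t)\mapsto(\kappa^z(x-a_0-b_0t),t)$. Put $\Delta=\kappa^{z-z'}$. By uniformity and \eqref{hyp}, the values of $l_{z'}$ become a $(\Delta,\sigma,\kappa^{O(1)})$-set of lines, with comparable probabilities. Let $q$ be the $\Delta$-square containing the image of $P$. Since $z'\le Z-1$, it lies within $O(\Delta)$ of the line given by $l_{z'}$. By \eqref{time2}, it satisfies the hypothesis of Lemma \ref{ent} with constant $\kappa^{O(1)}$. As $z'-z\ge2\epsilon^3J$, we have $\kappa^{O(1)}\le\Delta^{-\eta}$ when $J$ is large. Finally, $q$ is a function of $(c_i,l_z)$, so the chain rule gives
\[
\Pi(z')-\Pi(z)=\mathrm I(l_{z'};c_i\mid l_z)\ge\mathrm I(l_{z'};q\mid l_z).
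\]
Lemma \ref{ent} now yields \eqref{block}.

\emph{Step 4: all scales.} Let $z_0=0$ and $z_{n+1}=Z-1$. For $1\le m\le n$, let $z_m$ be the largest minimizer of $\tau(z)-\sigma_mz$ on $\{0,\dots,Z-1\}$. These points are nondecreasing in $m$. On $[z_m,z_{m+1}]$ the condition \eqref{hyp} holds with $\sigma=\sigma_m$, by minimality if $m\ge1$ and by \eqref{e2} if $m=0$. For $m<n$, the minimality of $z_{m+1}$ gives
\[
\tau(z_{m+1})-\tau(z_m)\le(\sigma_m+\epsilon)(z_{m+1}-z_m).
\]
The intervals shorter than $\epsilon^2Z$ have total length $O(\epsilon Z)$. On the others we use \eqref{block}. Writing $z_*=z_n$, we obtain
\[
2\Pi(z_*)\ge\tau(z_*)+\beta z_*-O(\epsilon Z),\qquad\Pi(Z)\ge\Pi(z_*)+Z-z_*-O(\epsilon Z).
\]
Let $h=i+z_*$. The first inequality and \eqref{e1} give $\Pi(z_*)\ge\log\bM_h+\beta z_*-O(\epsilon Z)$. Using the second inequality, and \eqref{e1} at $z=Z$, we conclude that
\[
\log\#\mathbb T\ge\tau(Z)\ge\log\bM_k+\log\bM_h+Z-(1-\beta)z_*-O(\epsilon Z).
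\]
In view of \eqref{TW}, this is \eqref{incest}.
\end{proof}

\section{Maximal estimates for sequential means}\label{sec4}

\subsection{Proof of Theorem \ref{main}}
By reflection it is enough to treat positive frequencies. Choose a measurable function $t(x)\in E$, and let $\nu$ be the image of $\mu$ under $x\mapsto(x,t(x))$. Let $\chi$ be a smooth function supported in $[1/4,4]$ and equal to $1$ on $[1/2,2]$. Denote by $\Lambda(\nu)$ the squared norm of the map $f\mapsto U_t\chi(D)f(x)$ from $L^2$ to $L^2(\nu)$. By the $TT^*$ argument, $\Lambda(\nu)$ is the norm on $L^2(\nu)$ of an operator with kernel $\mathcal K(z-z')$. Here $|\mathcal K(z)|\lesssim(1+|z|)^{-1/2}$, and $\mathcal K(x,t)$ decays rapidly unless $|x|\sim|t|$. Schur's test gives the two elementary bounds
\begin{equation}\label{elem}
\Lambda(\nu)\lesssim\cN(E,1),\qquad\Lambda(\nu)\lesssim L^{\gamma-1/2}.
\end{equation}
It also gives a form of the localization lemma in \cite{L}. If $\nu$ is supported in a horizontal or vertical strip of width $O(L)$, then
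\begin{equation}\label{loc}
\Lambda(\nu)\lesssim1+\sup_Q\Lambda(\nu|_Q),
\end{equation}
where $Q$ runs over squares of side $L$. Indeed, $\mathcal K$ decays rapidly except between $O(1)$ neighboring squares of the strip.

So we may assume that $\mu$ is supported in an interval of length $L$, and take $f$ as in Section \ref{sec2}. By \eqref{decay},
\[
|U_tf(x)|^2\lesssim\sum_c|f_c|^2(1+|x-x_c|)^{-10},
\]
where the sum is over the cells of level $0$ with $t_c=\lfloor t\rfloor$. Translating $\mu$, it suffices to bound $\sum_c|f_c|^2\nu(Q_c)$, where $Q_c=z_c+[0,1)^2$. Terms in which $|f_c|$ or $\nu(Q_c)$ is below $L^{-10}$ contribute $O(1)$. By pigeonholing it therefore suffices to bound
\[
S:=wN_0a_0^2,
\]
where $V_0$ is a set of $N_0$ cells on which $|f_c|\sim a_0\ge L^{-10}$ and $\nu(Q_c)\sim w$. We form the sets $V_j$ of Section \ref{chains}.

Let $i$ be the first level at which either $\rho_i\ge K$ or $M_i>L^{1/J^2}$. Put $\omega=wN_0/N_i$. By \eqref{Linf} we have $a_0\lessapprox L^{1/J}\rho_i^{-1/2}a_i$. Since $J$ is large, it follows that
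\begin{equation}\label{S}
S\le L^\epsilon\,\omega\rho_i^{-1}N_ia_i^2 .
\end{equation}
For $c\in V_i$ let $T_c=\{(x,t):t_c\le t<t_c+\rho_i^2,\ d_c(x,t)\le C\Theta\rho_i\}$. In a random chain $(c_0,\dots,c_i)$ we have $Q_{c_0}\subset T_{c_i}$ by \eqref{geom}, and $\PP(c_0)\lessapprox1/N_0$ by \eqref{prob}. Hence
\begin{equation}\label{mass}
\omega\,\#W\lessapprox\nu\Big(\bigcup_{c\in W}T_c\Big)\qquad\text{for every }W\subset V_i .
\end{equation}

\emph{The case $\rho_i\ge K$.} During a time interval of length $\rho_i$, the tube $T_c$ lies over an $x$-interval of length $O(\Theta\rho_i)$. So \eqref{mass} gives
\[
\omega\lessapprox\rho_i^\gamma\,\cN\big(E\cap[t_c,t_c+\rho_i^2),\rho_i\big),\qquad c\in V_i .
\]
For each fixed $t_c$ we have $\sum|f_c|^2\le1$. Therefore \eqref{S} yields
\[
S\lessapprox L^\epsilon\rho_i^{\gamma-1}\cN(E,\rho_i)\le L^\epsilon K^{\gamma-1}\cN(E,K).
\]

\emph{The case $\rho_i<K$.} Now $M_i>L^{1/J^2}$. For $j\ge i$ put
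\[
\lambda_j=\frac{N_ia_i^2}{N_ja_j^2},
\]
and choose $k\in[i,J]$ maximizing $\lambda_j\delta_j^{2\beta}$. We claim that there is a set $W\subset V_i$, whose points $z_c$ lie in a square of side $\lessapprox\rho_k^2$, such that
\begin{equation}\label{claim}
\lambda_k\le L^{C\epsilon}\delta_k^{1+\beta}\,\#W .
\end{equation}
By \eqref{L2} we have $\lambda_k/\lambda_j\lessapprox\ell_j\cdots\ell_{k-1}$ for $i\le j\le k$. In particular $\lambda_k\lessapprox\delta_k^{-2}$. So, if $\delta_k>L^{-\epsilon}$, then \eqref{claim} holds with $W$ a single cell.

Otherwise, the choice of $k$ gives \eqref{frost}, and we take $h$ and $W$ from Proposition \ref{inc}. Use \eqref{Linf} between the levels $i$ and $h$, and then \eqref{L6} between the levels $h$ and $k$. This gives
\[
N_ia_i^6=\lambda_hN_ha_h^2a_i^4\lessapprox\lambda_h\bM_h^4\delta_h^2\,N_ha_h^6\lessapprox\lambda_h\bM_h^2\bM_k^2\delta_h^2\,N_ka_k^6 .
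\]
Equivalently, $\lambda_k^3\lessapprox\lambda_h(\bM_h\bM_k\delta_hN_i/N_k)^2$. Since $\lambda_h\le\lambda_k(\delta_k/\delta_h)^{2\beta}$, we get
\[
\lambda_k\lessapprox\delta_k^\beta\,\delta_h^{1-\beta}\,\bM_h\bM_k\,N_i/N_k .
\]
Together with \eqref{incest}, this proves \eqref{claim}.

All cells of level $J$ have $t_c=0$, so $N_Ja_J^2\lesssim1$. Hence $N_ia_i^2\lesssim\lambda_J\le\lambda_k(\delta_k/\delta_J)^{2\beta}$. Moreover, $\omega\,\#W\lessapprox\rho_k^{2\gamma}$ by \eqref{mass}. As $1+3\beta=2\gamma$, the estimates \eqref{S} and \eqref{claim} give
\[
S\le L^{C\epsilon}\rho_i^{-1}(\rho_k\delta_k)^{2\gamma}\delta_J^{-2\beta}=L^{C\epsilon}\rho_i^{2\gamma-1-2\beta}L^\beta\le L^{C\epsilon}(KL)^\beta .
\]
Since $\epsilon$ is arbitrary, the proof is complete.\qed

\subsection{Proof of the upper bounds}
Suppose that $E\subset[0,L)$ has at most $N$ elements. We claim that
\begin{equation}\label{finite}
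\Lambda(\nu)\lesssim L^\epsilon\min\big\{N,\ (L^{1-\gamma}N)^\theta,\ L^{\gamma-1/2}\big\},\qquad\theta=\frac{2\gamma-1}{2-\gamma}.
\end{equation}
The second term is the smallest exactly when $L^\beta\le N\le L^{\gamma/2}$. In that range it follows from \eqref{mainest} with $K^{1-\gamma+\beta}=NL^{-\beta}$. The other two terms are given by \eqref{elem}.

Let $\mu$ be a measure on $[-1,1]$ with $\mu(I)\le|I|^\gamma$ for all intervals, and let $\widehat f$ be supported where $R/2\le|\xi|\le2R$. Rescaling $x$ by $R$ and $t$ by $R^\alpha$ gives
\begin{equation}\label{resc}
\int\sup_n|e^{it_n(-\Delta)^{\alpha/2}}f|^2\,d\mu\lesssim R^{1-\gamma}\Lambda\,\|f\|_2^2 .
\end{equation}
Here $\Lambda$ is the supremum of $\Lambda(\nu)$ over measures $\nu$ as above which are supported in $[-R,R]\times\{R^\alpha t_n\}$. Suppose that $\Lambda\lesssim R^{2\sigma+\epsilon}$ for all $\epsilon>0$. If $f\in H^s$ with $s>(1-\gamma)/2+\sigma$, then the maximal functions of the dyadic pieces of $f$, with $t=0$ included, are summable in $L^2(\mu)$. So \eqref{conv} holds $\mu$-almost everywhere. By Frostman's lemma, the divergence set then has dimension at most $\gamma$. For $\gamma=1$ it has measure zero.

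Let $\{t_n\}\in\ell^{r,\infty}$; we may assume $t_n\le1$. Rescaled times below $1$ contribute $O(1)$ to $\Lambda$. The number of rescaled times in $[R^x/2,R^x)$ is $O(R^{r(\alpha-x)})$. For $x>1$ we use \eqref{loc} to pass to time intervals of length $R$, each containing $O(R^{r(\alpha-1)})$ of these times. By \eqref{finite}, we may therefore take
\[
2\sigma=\max_{0\le x\le\min\{\alpha,1\}}\min\Big\{r(\alpha-x),\ \theta\big((1-\gamma)x+r(\alpha-x)\big),\ \big(\gamma-\tfrac12\big)x\Big\}.
\]

If $r\ge1-\gamma$, the second term is nonincreasing in $x$. It meets the third, increasing, term at $x=2r\alpha/(2r+\gamma)$. This gives $s_{\mathrm I}$, and proves the upper bound in Theorem \ref{thmA}.

If $r<1-\gamma$ and $\alpha=2$, the second term increases. It meets the first, decreasing, term at $x=2r/(r+\beta)$. Hence
\[
2\sigma\le\min\Big\{\frac{2r\beta}{r+\beta},\ \theta(1-\gamma+r),\ \gamma-\frac12\Big\}.
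\]
This gives $s_{\mathrm{II}}$, and proves the upper bound in Theorem \ref{thmB}.

Finally, let $\alpha=2$, $\gamma=1$, and let $\{t_n\}$ have dimension at most $m\in[1/6,1/3]$. By \eqref{loc} and \eqref{mainest} with $L=R$,
\[
\Lambda\lesssim R^\epsilon\big((KR)^{1/3}+(R^2/K)^m\big).
\]
The choice $K=R^{(6m-1)/(3m+1)}\le R^{1/2}$ gives $2\sigma=3m/(3m+1)$. This is the upper bound in Theorem \ref{thmC}$(b)$. The upper bound in part $(a)$ is the result of \cite{SS,SS2}.

\section{Lower bounds}\label{sec5}

In this section $U_t=\fs$ and $\phi(\xi)=\xi^\alpha$ for $\xi>0$.

\subsection{A self-similar Talbot effect}
Fix an integer $n\ge0$ and a small constant $c=c(n)>0$. For large integers $A,B$ put $Q=AB^2$, and define
\begin{gather*}
\Xi=\Big\{\sum_{k<n}\frac{\xi_k}{BQ^k}:0\le\xi_k<B\Big\},\qquad
\cX'=\Big\{2\pi\sum_{k<n}x_kBQ^k:0\le x_k\le cAB\Big\},\\
\cT'=\Big\{2\pi\sum_{k<n}u_kB^2Q^k:0\le u_k\le cA\Big\}.
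\end{gather*}
All digits are integers and the sums start at $k=0$. For $n=0$ the three sets are $\{0\}$.

Let $y'\in\cX'$, $t'\in\cT'$ and $\eta\in\Xi$. Then $(y'\eta+t'\eta^2)/2\pi$ is a sum of the terms $x_i\xi_kQ^{i-k}$ and $u_i\xi_k\xi_lQ^{i-k-l}$. Each term is an integer if its power of $Q$ is nonnegative, and is at most $c$ otherwise. Since $|y'|,|t'|\lesssim cQ^n$, it follows that
\begin{equation}\label{phase}
\operatorname{dist}(y'\zeta+t'\zeta^2,2\pi\Z)\le1/10
\end{equation}
whenever $y'$ and $t'$ are within $2c$ of $\cX'$ and $\cT'$, and $\zeta$ is within $Q^{-n}$ of $\Xi$.

For $K\ge1$ and $v\in[2,3]$, define $g_v$ by
\[
\widehat{g_v}(v+\zeta/K)=C_0\,KQ^nB^{-n}\sum_{\eta\in\Xi}\psi(Q^n(\zeta-\eta)).
\]
Here $\psi\ge0$ is a bump function supported in $[-1/4,1/4]$, and $C_0$ is a large constant. Then $\widehat{g_v}$ is supported in $[1,6]$ and $\|g_v\|_2^2\sim K(AB)^n$. For $\alpha=2$, \eqref{phase} shows that
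\begin{equation}\label{large}
|U_tg_v(Ky'-\phi'(v)t)|\ge1,\qquad t=K^2t',
\end{equation}
for all $y',t'$ as above. For $n=0$ this holds for every $\alpha$, by Taylor's formula. With $L=K^2Q^n$, integration by parts gives
\begin{equation}\label{tail}
|U_tg_v(x)|\lesssim_NL^{C}(|x|/L)^{-N},\qquad|t|\le L,\quad|x|\ge CL .
\end{equation}

\begin{lem}\label{example}
Let $1/2<\gamma\le1$ and $A\sim Q^\beta$. Suppose that either $n=0$, or $\alpha=2$ and $K^\gamma\lesssim A$. Put
\[
\cT=K^2\cT'+\{c+iK^{2-\gamma}:0\le i\le cK^\gamma\}\subset(0,L].
\]
Then $\#\cT\sim K^{\gamma-2\beta}L^\beta$ and $\|g_v\|_2^2\sim L^\gamma(KL)^{-\beta}$. Moreover, there are $v\in[2,3]$ and a $1$-separated set $Y\subset[-CL,CL]$ such that
\[
\#Y\gtrsim\frac{L^\gamma}{\log^2L},\qquad\#(Y\cap I)\lesssim|I|^\gamma\log^2L\quad(|I|\ge1),
\]
and $\sup_{t\in\cT}|U_tg_v|\ge1$ on the $c$-neighborhood of $Y$.
\end{lem}

\begin{proof}
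The first two assertions follow from $\#\cT\sim K^\gamma A^n$ and $AB\sim Q^{\gamma-\beta}$. Let
\[
\cX=K\cX'+\{iK^{1-\gamma}:0\le i\le cK^\gamma\},\qquad X=\cX\times\cT .
\]
Since $A^2B\sim Q^\gamma$, we have $\#X\sim L^\gamma$. We claim that every ball of radius $\rho\ge1$ contains $O(\rho^\gamma)$ points of $X$.

Let $n_\cX(\rho)$ and $n_\cT(\rho)$ be the largest numbers of points of $\cX$ and $\cT$ in an interval of length $\rho$. Up to constants, $n_\cX$ grows linearly on $[K^{1-\gamma},K]$ and on the intervals $[KBQ^k,KQ^{k+1}]$, $k<n$, and is constant elsewhere. Likewise, $n_\cT$ grows linearly on $[K^{2-\gamma},K^2]$ and on the intervals $[K^2B^2Q^k,K^2Q^{k+1}]$, and is constant elsewhere. As $\gamma\le1$, it suffices to check the claim at the right endpoints of these intervals.

If $n\ge1$, then $K\lesssim A^{1/\gamma}\lesssim B$, because $\beta/\gamma\le(1-\beta)/2$. So at $\rho=K^2Q^k$ we have $n_\cX\sim K^\gamma(AB)^k$ and $n_\cT\sim K^\gamma A^k$. At $\rho=KQ^k$ we have $n_\cX\sim K^\gamma(AB)^k$. There $n_\cT\lesssim1$ if $k=0$, and $n_\cT\lesssim K^\gamma A^k/\min\{K,A\}\lesssim A^k$ if $k\ge1$. In every case $n_\cX n_\cT\lesssim\rho^\gamma$, as claimed.

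Put $\pi_v(y,t)=y-\phi'(v)t$. Since $\phi''\ne0$,
\[
\int_2^3\sum_{z,z'\in X}\frac{dv}{(1+|\pi_vz-\pi_vz'|)^\gamma}\lesssim\sum_{z,z'\in X}\frac{\log L}{(1+|z-z'|)^\gamma}\lesssim L^\gamma\log^2L .
\]
So, for some $v$, the sum over $z'$ is $O(\log^2L)$ for at least half of the points $z$. Let $Y$ be a maximal $1$-separated subset of the projections of these points. It has the stated counting properties, and the last assertion follows from \eqref{large}.
\end{proof}

\subsection{Divergence sets}
Let $\gamma<1$. Suppose that, for all large $R$, the parameters in Lemma \ref{example} can be chosen so that
\begin{equation}\label{param}
L\sim R^x\ \text{ with }0<x<\min\{\alpha,1\},\qquad\#\cT\lesssim(R^\alpha/L)^r,\qquad(KL)^\beta\sim R^{2\sigma}.
\end{equation}
We show that $\mathfrak D^{\alpha,1}(s,r)\ge\gamma$ for $s<(1-\gamma)/2+\sigma$.

Put $p=(L/R)^\gamma$, $E_R=R^{-\alpha}\cT$, and
\[
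F_R(y)=\sum_{0\le i<1/p}g_v(R(y-ip)).
\]
The spacing $Rp$ exceeds $L$ by a power of $R$, so by \eqref{tail} the summands interact negligibly. Hence $\|F_R\|_2^2\lesssim R^{\gamma-1-2\sigma}$. Also, $\sup_{t\in E_R}|U_tF_R|\ge1/2$ on the intervals of length $c/R$ centered at the points of the clusters $ip+Y/R$.

Take a rapidly increasing sequence $R_k$, and let $p_k$, $E_k$, $F_k$ be the corresponding objects. Since $E_k$ consists of $O((L_k/R_k^\alpha)^{-r})$ points in $(0,L_k/R_k^\alpha]$, the union of the sets $E_k$ is a sequence in $\ell^{r,\infty}$.

We build a Cantor set as follows. At stage $k$, inside each interval of stage $k-1$, keep the intervals of length $c/R_k$ belonging to the clusters contained in it. Divide the mass equally among them. Let $\mu$ be the limit measure and $m_k$ the largest mass of an interval of stage $k$. Then $m_k\le C_kR_k^{-\gamma}\log^2R_k$, where $C_k$ depends only on the earlier stages.

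Fix a small $\epsilon>0$, and let $1/R_k\le|I|\le1/R_{k-1}$. If $|I|\ge p_k$, then $\mu(I)\lesssim m_{k-1}R_{k-1}|I|$. If $|I|\le p_k$, then $\mu(I)\lesssim C_k|I|^\gamma\log^4R_k$, and $p_k$ is a negative power of $R_k$. If $R_k$ grows fast enough, both cases give $\mu(I)\lesssim|I|^{\gamma-\epsilon}$.

Let $f=\sum_kR_k^\epsilon F_k$. For small $\epsilon$ we have $f\in H^s$. By \eqref{elem} and \eqref{resc}, with $\gamma-\epsilon$ in place of $\gamma$,
\[
\Big\|\sup_{t\in E_k}|U_t(R_j^\epsilon F_j)|\Big\|_{L^2(\mu)}^2\lesssim\#E_k\,R_j^{3\epsilon-2\sigma}.
\]
If $3\epsilon<2\sigma$ and the growth is fast, these norms are summable over all pairs $j>k$. So, for $\mu$-almost every point, the terms with $j>k$ contribute $O(1)$ at the times in $E_k$, uniformly in $k$. The terms with $j<k$ contribute at most $\sum_{j<k}R_j^\epsilon\|\widehat{F_j}\|_1\le R_k^\epsilon/4$. Therefore $\sup_{t\in E_k}|U_tf|\to\infty$ $\mu$-almost everywhere. The divergence set thus has dimension at least $\gamma-\epsilon$, and we let $\epsilon\to0$.

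It remains to choose the parameters in \eqref{param}.

\emph{Theorem \ref{thmA}.} Take $n=0$, so that $L=K^2$ and $\#\cT\sim L^{\gamma/2}$. Then \eqref{param} holds for every $x<\min\{2r\alpha/(2r+\gamma),1\}$, with $2\sigma=(\gamma-1/2)x$. This gives $s_{\mathrm I}$. It also covers the case $r\ge\gamma/2$ of Theorem \ref{thmB}, where $s_{\mathrm I}=1/4\ge s_{\mathrm{II}}$.

\emph{Theorem \ref{thmB} with $r\le\beta$.} Take $n=1$ and $K=1$. Then \eqref{param} holds for every $x<2r/(r+\beta)$, with $2\sigma=\beta x$. This gives the first term in the minimum defining $s_{\mathrm{II}}$.

\emph{Theorem \ref{thmB} with $r>\beta$.} Take $n=1$, and choose $K$ so that $K^{\gamma-2\beta}L^\beta=L^r$. The condition $K^\gamma\lesssim A\sim(L/K^2)^\beta$ is equivalent to $r\le2\gamma\beta/(\gamma+2\beta)$, which is the first condition in \eqref{range}. Then \eqref{param} holds for every $x<1$, with $2\sigma=\theta(1-\gamma+r)x$. This gives the second term.

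This completes the proofs of Theorems \ref{thmA} and \ref{thmB}.

\subsection{Sequences of given dimension}
Now $\alpha=2$. By Stein's maximal principle (see \cite{DS}), almost everywhere convergence for all $f\in H^s$ implies
\begin{equation}\label{weak}
\big|\{x\in B(0,C):\sup_n|U_{t_n}f(x)|\ge1\}\big|\lesssim\|f\|_{H^s}^2 .
\end{equation}
We shall construct finite sets $E_R\subset(0,C/R]$ with $\cN(E_R,\delta)\lesssim\delta^{-m}$ for all $\delta\le1$. Their union over a rapidly increasing sequence of $R$ is a sequence of dimension at most $m$, on which we test \eqref{weak}.

\begin{proof}[Proof of the lower bound in Theorem \ref{thmC}$(b)$]
The case $m=1/6$ is covered by part $(a)$, so let $1/6<m\le2/9$. Put $u=(6m-1)/(3m+1)\in(0,1/5]$. Let $n\ge1$ be the largest integer with $b:=(1-2u)/(3n)\ge u$. We use Lemma \ref{example} with $\gamma=1$, $K=R^u$ and $A=B\sim R^b$. Then $L\sim R$ and $\#\cT\sim(KR)^{1/3}=(R^2/K)^m$.

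We claim that
\begin{equation}\label{gap}
2mb\le(1-m)u .
\end{equation}
If $m\le1/5$, this follows from $b\le2u$. If $m>1/5$, then $u>1/8$ and $n=1$, and \eqref{gap} is equivalent to $u\ge1/8$.

By \eqref{gap}, $KB^k\gtrsim(KB^{2+3k})^m$ for all $k\ge0$. This says that $n_\cT(\rho)\gtrsim(\rho/K)^m$ at the left endpoints $\rho=K^2B^2Q^k$ of the intervals of growth. The same bound then holds for all $K\le\rho\le L$. Since $\cN(\cT,\rho)\sim\#\cT/n_\cT(\rho)$, the set $E_R=R^{-2}\cT$ satisfies $\cN(E_R,\delta)\lesssim\delta^{-m}$.

Testing \eqref{weak} on $g_v(R\,\cdot)$ gives $(\log R)^{-2}\lesssim R^{2s}(KR)^{-1/3}$. Hence $s\ge(1+u)/6=3m/(6m+2)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thmC}$(a)$]
Take $K=1$, $A=B^d$, $L=Q^n$ with $n$ large, and $\cT=\cT'+c$. Define $R$ by $R^{2m}=QA^n$. Since $A^n=L^{d/(d+2)}$ and $2m\le d/(d+2)$, we have $L\le R$. For $1\le\rho\le L$,
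\[
\cN(\cT,\rho)\lesssim Q(L/\rho)^{d/(d+2)}\le(R^2/\rho)^m .
\]
So $E_R=R^{-2}\cT$ satisfies $\cN(E_R,\delta)\lesssim\delta^{-m}$.

For $v\in[2,3]^d$ let $G(x)=\prod_{i=1}^dg_{v_i}(x_i)$. Then $\|G\|_2^2\sim L^d/A^n$. The set $X=(\cX')^d\times\cT$ has $\sim L^d$ points, and $O(Q^d\rho^d)$ points in each ball of radius $\rho\ge1$. Put $\pi_v(y,t)=y-2vt$. On average over $v$, the number of pairs in $X$ with $|\pi_vz-\pi_vz'|\le1$ is
\[
\lesssim\sum_{z,z'\in X}(1+|z-z'|)^{-d}\lesssim Q^dL^d\log L .
\]
By the Cauchy--Schwarz inequality, for some $v$ the $c$-neighborhood of $\pi_vX$ has measure $\gtrsim L^d/(Q^d\log L)$. By \eqref{large}, $\sup_{t\in\cT}|U_tG|\ge1$ on this set.

Testing \eqref{weak} on $G(R\,\cdot)$ gives
\[
R^{2s}\gtrsim\frac{A^n}{Q^d\log L}\ge\frac{R^{2m-(d+1)/n}}{\log R}.
\]
Hence $\mathfrak s_d(m)\ge m-(d+1)/(2n)$, and we let $n\to\infty$.
\end{proof}

\begin{thebibliography}{99}

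\bibitem{BBCRV} J. A. Barcel\'o, J. Bennett, A. Carbery, A. Ruiz and M. C. Vilela, \emph{Some special solutions of the Schr\"odinger equation}, Indiana Univ. Math. J. 56 (2007).

\bibitem{B} J. Bourgain, \emph{A note on the Schr\"odinger maximal function}, J. Anal. Math. 130 (2016).

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015).

\bibitem{CGLW} Z. Cao, F. Guo, J. Li and X. Wang, \emph{A weighted restriction estimate in $\R^2$}, arXiv:2609.12587.

\bibitem{Carl} L. Carleson, \emph{Some analytic problems related to statistical mechanics}, Lecture Notes in Math. 779 (1980).

\bibitem{CE} C.-H. Cho and D. Eceizabarrena, \emph{Bourgain's counterexample in the sequential convergence problem for the Schr\"odinger equation}, arXiv:2403.07253.

\bibitem{CKKL} C.-H. Cho, H. Ko, Y. Koh and S. Lee, \emph{Pointwise convergence of sequential Schr\"odinger means}, arXiv:2207.09219.

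\bibitem{DK} B. Dahlberg and C. Kenig, \emph{A note on the almost everywhere behavior of solutions to the Schr\"odinger equation}, Lecture Notes in Math. 908 (1982).

\bibitem{DS} E. Dimou and A. Seeger, \emph{On pointwise convergence of Schr\"odinger means}, Mathematika 66 (2020).

\bibitem{DGL} X. Du, L. Guth and X. Li, \emph{A sharp Schr\"odinger maximal estimate in $\R^2$}, Ann. of Math. 186 (2017).

\bibitem{DZ} X. Du and R. Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. 189 (2019).

\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. 219 (2020).

\bibitem{KS} T. Keleti and P. Shmerkin, \emph{New bounds on the dimensions of planar distance sets}, Geom. Funct. Anal. 29 (2019).

\bibitem{L} S. Lee, \emph{On pointwise convergence of the solutions to Schr\"odinger equations in $\R^2$}, Int. Math. Res. Not. (2006).

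\bibitem{LWY} W. Li, H. Wang and D. Yan, \emph{Sharp convergence for sequences of Schr\"odinger means and related generalizations}, arXiv:2207.08440.

\bibitem{LR} R. Luc\`a and K. Rogers, \emph{A note on pointwise convergence for the Schr\"odinger equation}, arXiv:1703.01360.

\bibitem{OAI} OpenAI, \emph{Endpoint convergence for the planar Schr\"odinger equation}, and \emph{Endpoint pointwise convergence for the Schr\"odinger equation in higher dimensions}, preprints (2026).

\bibitem{OS} T. Orponen and P. Shmerkin, \emph{Projections, Furstenberg sets, and the $ABC$ sum-product problem}, arXiv:2301.10199.

\bibitem{RW} K. Ren and H. Wang, \emph{Furstenberg sets estimate in the plane}, arXiv:2308.08819.

\bibitem{S} P. Sj\"olin, \emph{Regularity of solutions to the Schr\"odinger equation}, Duke Math. J. 55 (1987).

\bibitem{SS} P. Sj\"olin and J.-O. Str\"omberg, \emph{Convergence of sequences of Schr\"odinger means}, J. Math. Anal. Appl. 483 (2020).

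\bibitem{SS2} P. Sj\"olin and J.-O. Str\"omberg, \emph{Schr\"odinger means in higher dimensions}, J. Math. Anal. Appl. 504 (2021).

\bibitem{W} B. Walther, \emph{Maximal estimates for oscillatory integrals with concave phase}, Contemp. Math. 189 (1995).

\bibitem{WW} H. Wang and S. Wu, \emph{Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities}, arXiv:2411.08871.

\bibitem{Wu} S. Wu, \emph{Weighted $L^2$ estimates with applications to $L^p$ problems}, arXiv:2506.02650.

\bibitem{ZZ} Y. Zhao and Y. Zhao, \emph{An improved weighted broad $L^2$ estimate in $\R^2$}, arXiv:2611.21374.

\end{thebibliography}

\end{document}
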